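\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathsf T}
\newcommand{\bL}{\boldsymbol\Lambda}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\MS}{MS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

\title{Higher rank dimer partition functions and cluster characters}
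\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\c{C}anak\c{c}\i, King and Pressland identified the Marsh--Scott dimer partition function with the cluster character of the syzygy of a rank $1$ module. We extend this to modules of every rank, with no rigidity assumption. In rank $r$, the partition function is a Kasteleyn determinant, whose boundary condition is a configuration of $n$ subspaces of $\C^r$.

Each binary word defines a numerical invariant, both of modules and of configurations. We impose arbitrary upper bounds on these invariants, for words going at most once round the disc, and show that the characters satisfying the bounds span the same space as the partition functions satisfying them. The character of a graded module is a combination of partition functions satisfying its own bounds for words of every length. One determinant suffices for a rigid module, but not in general.
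\end{abstract}

\maketitle

\section{Introduction}

The homogeneous coordinate ring $\C[\Gr]$ of the Grassmannian of $k$-planes in $\C^n$ is categorified by the category $\CM(C)$ of Jensen--King--Su \cite{JKS1}. A module $M$ of rank $r$ has a cluster character $\Psi_M\in\C[\Gr]$ of degree $r$, and the rank $1$ modules $M_I$ give the Pl\"ucker coordinates $\varphi_I$. A connected Postnikov diagram $D$ determines a subcategory $\CM(B)$, a cluster character $\Phi_T$ and a dimer model on the disc. The main theorem of \c{C}anak\c{c}\i--King--Pressland \cite[Thm.~10.3]{CKP} states that
\begin{equation}\label{eq:CKP}
\Phi_T(\Omega^\circ M_I)=\MS^\circ(I)
\end{equation}
for $M_I\in\CM(B)$. Here $\Omega^\circ$ is a particular syzygy, and $\MS^\circ(I)$ is Marsh--Scott's partition function \cite{MS} for perfect matchings with boundary value $I$.

Several parts of this picture have since been extended to higher rank. Syzygies categorify the twist on all of $\CM(C)$, by Jensen--King--Su \cite{JKS2}, and on all Gorenstein projective $B$-modules, by Fei \cite{Fei}. The former also expand $\Psi_M$ over $r$-fold matchings, with Euler characteristics as coefficients. Elkin--Musiker--Wright \cite{EMW} give double and triple dimer formulae for certain cluster variables. Banaian et al.\ \cite{BCG} expand the twist of any function, with coefficients given by pairing that function with webs. None of these results says, for a general module, what should replace the boundary condition $I$ in \eqref{eq:CKP}. Our goal is to answer this question.

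\subsection{Boundary conditions and words}
A module of rank $r$ has a \emph{weight} $\lambda=(\lambda_1,\dotsc,\lambda_n)$, with $0\le\lambda_i\le r$ and $\sum\lambda_i=kr$. A \emph{boundary condition} of weight $\lambda$ is a tuple $u$ of injective $r\times\lambda_i$ matrices $u_i$. We write $U_i\subseteq\C^r$ for the image of $u_i$, with $i$ read modulo $n$. If $X$ is a $k\times n$ matrix with columns $X_i$, then
\begin{equation}\label{eq:Delta}
\Delta_u(X)=\det\bigl(X_1\otimes u_1\mid\dotsb\mid X_n\otimes u_n\bigr)
\end{equation}
defines an element of $\C[\Gr]$. For $r=1$, it is a multiple of a Pl\"ucker coordinate.

A \emph{word} is a string $s=s_i\dotsm s_j$ of $0$s and $1$s, placed at consecutive positions $i,\dotsc,j\in\Z$. It is \emph{short} if it has at most $n$ letters. In Section~\ref{sec:words} we define integers $\ell_s(U)$ and $\ell_s(M)$. The first is computed from iterated sums and intersections of the $U_p$; for example, $s=0\dotsm01$ gives $\dim(U_i+\dots+U_j)-\lambda_j$. The second is the dimension of the space of maps from $M$ to a string module.

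\begin{thm}[Theorem~\ref{t:main}]\label{t:A}
Fix a weight $\lambda$, and a bound $\beta_s\in\Z\cup\{\infty\}$ for each short word $s$. Then, among modules and boundary conditions of weight $\lambda$,
\begin{multline*}
\Span\{\Psi_M:\ell_s(M)\le\beta_s\text{ for all short }s\}\\
=\Span\{\Delta_u:\ell_s(U)\le\beta_s\text{ for all short }s\}.
\end{multline*}
\end{thm}

Taking $\beta_s=\ell_s(M)$ expresses any character by determinants whose boundary conditions are read off from $M$. Taking $\beta_s=\ell_s(U)$ gives the converse.

\subsection{Partition functions}
A boundary condition $u$ defines a partition function $\MS^\circ(u)$ for $r$-tuples of perfect matchings of $D$, which interact only at the boundary of the disc. It is a Kasteleyn determinant on $r$ copies of the dimer model.

\begin{thm}[Theorem~\ref{t:MS}]\label{t:B}
For any connected Postnikov diagram, and any $\lambda$ and $\beta_s$ as above, the characters $\Phi_T(\Omega^\circ M)$ of the modules $M\in\CM(B)$ satisfying the bounds span the same space as the partition functions $\MS^\circ(u)$ satisfying them.
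\end{thm}

For $r=1$ each space has one generator, and the statement is \eqref{eq:CKP} up to a scalar.

\subsection{Graded and rigid modules}
For modules admitting a grading in which the central element $t$ has degree $1$, we can remove the restriction on the words.

\begin{thm}[Theorem~\ref{t:graded}, Corollary~\ref{c:rigid}]\label{t:C}
If $M$ is graded, then $\Psi_M$ is a linear combination of determinants $\Delta_u$ with $\ell_s(U)\le\ell_s(M)$ for all words $s$. If $M$ is rigid, then $\Psi_M=\Delta_u$ for a single $u$.
\end{thm}

The last statement is false without rigidity (Example~\ref{ex:48}). We have not been able to decide whether the first statement holds for modules which are not graded.

\subsection{Related work}
Higher rank Kasteleyn determinants are studied in \cite{KO,LLZ}, and the case of rigid rank $2$ modules is close to Kenyon--Wilson's formula for tripartite pairings \cite{KW}. The duality between $\C[\Gr]$ and $\mathrm{SL}_r$-invariants was brought into dimer theory by Fraser--Lam--Le \cite{FLL}. When all $\lambda_i=1$, the bounds for the words $0\dotsm01$ cut out positroid varieties in $\Gr(r,n)$. The spans in Theorem~\ref{t:A} then include the zero weight spaces of Lam's cyclic Demazure modules \cite{Lam2}. In general they resemble the generalised Demazure modules of \cite{LLM}.

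The induction in Section~\ref{sec:short} uses the crystal operators of \cite{KSa}, in the spirit of \cite{BK}. The refinement in Section~\ref{sec:ref} is modelled on B\'edard's algorithm; see \cite{Lus2}. The sources of the ideas in Section~\ref{sec:CC} are given there.

\subsection{Structure of the paper}
In Sections~\ref{sec:cat} and \ref{sec:words}, we describe modules, boundary conditions and their invariants. One inclusion in Theorem~\ref{t:A} is proved in Section~\ref{sec:short}, and equality in Section~\ref{sec:ref}. We deduce Theorem~\ref{t:B} in Section~\ref{sec:MS}. Finally, Section~\ref{sec:CC} constructs a second basis of $\C[\Gr]$ from characteristic cycles, which is used in Section~\ref{sec:graded} to prove Theorem~\ref{t:C}.

\section{Grassmannian cluster categories}\label{sec:cat}

Let $0<k<n$ and $\cO=\C[[t]]$. The algebra $C=C_{k,n}$ is the complete path algebra of the doubled $n$-cycle, with arrows $x_i\colon i-1\to i$ and $y_i\colon i\to i-1$, modulo $xy=yx$ and $y^k=x^{n-k}$. We put $t=xy$. By a \emph{module} we mean an object of $\CM(C)$, that is, a $C$-module which is free of finite rank over $\cO$.

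Unrolling the cycle, a module of rank $r$ is a chain of lattices $(L_i)_{i\in\Z}$ in $\C((t))^r$ with
\[
tL_i\subseteq L_{i-1}\subseteq L_i,\qquad L_{i-n}=t^kL_i .
\]
Here $x$ acts by inclusion and $y$ by $t$. We call $L_{i-1}\subseteq L_i$ the $i$-th \emph{step}. The weight is given by $\lambda_i=\dim L_i/L_{i-1}$, so that $M_I$ has weight the indicator vector of $I$. A \emph{modification at $j$} replaces $L_j$, and its translates, by any lattice $L'_j$ between
\[
L_j^-=L_{j-1}+tL_{j+1}\qquad\text{and}\qquad L_j^+=t^{-1}L_{j-1}\cap L_{j+1}.
\]

We view $\C[\Gr]$ as the ring of $\mathrm{SL}_k$-invariant polynomials in $X$, and write $\C[\Gr]_\lambda$ for the part of degree $\lambda_i$ in each $X_i$. The character $\Psi_M\in\C[\Gr]_\lambda$ of \cite[\S9]{JKS1} is constructible in $M$ and multiplicative on direct sums. As in \cite{CKP}, conventions are chosen so that $\Psi_{M_I}=\varphi_I$.

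Let $Q$ be the quiver with faces of a Postnikov diagram. A \emph{filling} of $M$ is a representation $N$ of $Q$ by free $\cO$-modules, on which each face acts by $t$, together with an identification of its boundary restriction with $M$. Let $\mu_N(\gamma)$ be the dimension of the cokernel of the arrow $\gamma$. The fillings with $\mu_N=\mu$ form a projective variety $\Fill_\mu(M)$. When the diagram is uniform, summing over perfect matchings gives an injective homomorphism $\operatorname{net}\colon\varphi_I\mapsto\sum_{\partial\mu=I}z^\mu$, and by \cite[\S\S1.3--1.4]{JKS2} we have
\begin{equation}\label{eq:fill}
\operatorname{net}(\Psi_M)=\sum_\mu\chi(\Fill_\mu(M))\,z^\mu .
\end{equation}

Write $\partial_{jl}=\sum_hX_{hl}\,\partial/\partial X_{hj}$, with $j$ and $l$ read modulo $n$.

\begin{proposition}\label{p:rec}
For all $j$ and all $a\ge0$,
\[
\frac{\partial_{j,j+1}^a}{a!}\Psi_M=\pm\int_{L'_j\subseteq L_j}\Psi_{M'}\,d\chi,\qquad
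\frac{\partial_{j+1,j}^a}{a!}\Psi_M=\pm\int_{L'_j\supseteq L_j}\Psi_{M'}\,d\chi ,
\]
where $M'$ runs over the modifications at $j$ for which the indicated inclusion has colength $a$. The signs are positive for $1\le j<n$.
\end{proposition}

\begin{proof}
The character $\Psi$ is the homogenisation of that of Gei\ss--Leclerc--Schr\"oer \cite{GLS}, and the first formula for $1\le j<n$ is the defining property of the latter. The right-hand side of \eqref{eq:fill} is preserved by rotating the disc. It is also preserved by reflecting the disc and dualising all modules over $\cO$. Hence $\Psi$ is equivariant for both operations, which gives the other cases.
\end{proof}

To parametrise modules, fix a vector space $H$ of dimension $kr$ and a flag $E$ with $\dim E_j=jr$ for $0\le j\le k$. Let $P$ be the stabiliser of $E$, and $\mathcal F_\lambda$ the variety of flags $F$ in $H$ with $\dim F_i/F_{i-1}=\lambda_i$. The $P$-orbits in $\mathcal F_\lambda$ are indexed by the $k\times n$ matrices $\alpha$ given by $\alpha_{ji}=\dim\operatorname{gr}^E_j\operatorname{gr}^F_iH$. The union of their conormal bundles is
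\[
\Lambda_\lambda=\{(F,\xi):\xi F_i\subseteq F_{i-1},\ \xi E_j\subseteq E_{j-1}\}\subseteq T^*\mathcal F_\lambda .
\]
Let $\Lambda^\circ_\lambda$ be the open subset on which $\xi$ has $r$ Jordan blocks of size $k$. Taking $H=L_n/L_0$, $F_i=L_i/L_0$ and $\xi=t$ identifies its $P$-orbits with the isomorphism classes of modules of weight $\lambda$.

A \emph{component} $Z$ means an irreducible component of $\Lambda^\circ_\lambda$, and $\Psi_Z$ is the generic value of $\Psi_M$ on $Z$. A family of chains may be trivialised locally at any vertex, so these notions do not depend on the choice of the vertex $0$.

Consider sequences $J=(J_1,\dotsc,J_n)$ of subsets of $\{1,\dotsc,r\}$ with $|J_i|=\lambda_i$. Write $J>J'$ if, at the first $i$ where they differ, the largest element of $J_i\triangle J'_i$ lies in $J_i$. Put $I_a=\{i:a\in J_i\}$ and $\varphi^J=\prod_a\varphi_{I_a}$, which is zero unless each $I_a$ has size $k$. We call $J$ a \emph{tableau} if the partial sums $\sum_{p\le i}1_{J_p}$ are partitions, the last being $(k^r)$. The $\varphi^J$ for tableaux $J$ are the standard monomials, and form a basis of $\C[\Gr]_\lambda$.

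A module $M$ has a tableau $J(M)$, whose partial sums are the Jordan types $\tau_i$ of $t$ on $L_i/L_0$. This is equivalent to the data of $\alpha$, since $E_j=\ker\xi^j$. Each tableau $J$ arises, from $\bigoplus_aM_{I_a}$. Thus taking generic tableaux is a bijection from components to tableaux.

\begin{lemma}\label{l:tri}
For every module $M$, we have $\Psi_M\in\varphi^{J(M)}+\Span\{\varphi^J:J<J(M)\}$, where $J$ runs over tableaux. In particular, the $\Psi_Z$ form a basis of $\C[\Gr]_\lambda$.
\end{lemma}

\begin{proof}
Given a function, apply the largest possible divided power of $\partial_{j,j+1}$, for $j$ running through $(1),(2,1),\dotsc,(n-1,\dotsc,1)$, and record the exponents. For $\Psi_M$, each operation replaces $L_j$ by $L_j^-$. After the $i$-th bracket we have $L_p=L_0+t^{i+1-p}L_{i+1}$ for $p\le i$. So the final result is $\varphi_{[n-k+1,n]}^r$, and the exponents in the $i$-th bracket are
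\[
\dim\xi^{q-1}F_i-\dim\xi^qF_{i+1},\qquad q=1,\dotsc,i.
\]
These depend only on $J(M)$. For fixed $\tau_i$, they increase lexicographically with the conjugate partition of $\tau_{i+1}$. Hence the sequence of exponents is a strictly increasing function of $J(M)$. As $\varphi^J$ is the character of $\bigoplus_aM_{I_a}$, the procedure detects the largest standard monomial in any function, together with its coefficient.
\end{proof}

\section{Boundary conditions and words}\label{sec:words}

Let $V=\C^r$ and $\T_\lambda=\bigotimes_i\bigwedge^{\lambda_i}V$. We identify a boundary condition with the corresponding decomposable tensor. The $\T_\lambda$ are the weight spaces of $\bigwedge^{kr}(\C^n\otimes V)$ for $\mathfrak{gl}_n$, and $\partial_{jl}$ acts by moving a vector from the $j$-th factor to the $l$-th.

By skew Howe duality \cite{Howe}, $u\mapsto\Delta_u$ extends to a $\mathfrak{gl}_n$-equivariant linear map, which identifies the $\mathrm{SL}(V)$-invariants, or coinvariants, of $\T_\lambda$ with $\C[\Gr]_\lambda$. Thus the space $R_\lambda$ of invariant linear forms on $\T_\lambda$ is dual to $\C[\Gr]_\lambda$, with $\langle f,\Delta_u\rangle=f(u)$ (cf.~\cite[Thm.~4.8]{FLL}). The coordinate tensor $e_J$ has $\Delta_{e_J}=\varepsilon(J)\varphi^J$ for a sign $\varepsilon(J)$. Hence
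\begin{equation}\label{eq:expand}
\Delta_u=\sum_J\varepsilon(J)\prod_i\det(u_i)_{J_i}\,\varphi^J ,
\end{equation}
where $(u_i)_{J_i}$ is the submatrix with rows $J_i$.

For $0\ne f\in R_\lambda$, let $\lead f$ be the least $J$ with $f(e_J)\neq0$. If $\lambda$ is a shuffle of two weights $\lambda'$ and $\lambda''$, then multiplying functions gives a map $R_{\lambda'}\otimes R_{\lambda''}\to R_\lambda$, and $\lead(fg)$ is the shuffle of $\lead f$ and $\lead g$.

\begin{lemma}\label{l:lead}
The values of $\lead$ on $R_\lambda$ are precisely the tableaux. If $\lead f=J(M)$, then $\langle f,\Psi_M\rangle\neq0$.
\end{lemma}

\begin{proof}
Suppose that $J$ is not a tableau and $\varphi^J\ne0$. The tableau of $\bigoplus_aM_{I_a}$ is obtained by sorting the partial sums of $J$, and so is less than $J$. By Lemma~\ref{l:tri}, $J$ is then not a value of $\lead$. There are $\dim R_\lambda$ values, so every tableau occurs. The second statement is immediate from Lemma~\ref{l:tri}.
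\end{proof}

For subspaces $S,S'\subseteq V$, put $d(S,S')=\dim S/(S\cap S')$. This satisfies the triangle inequality. Let $U=(U_p)_{p\in\Z}$ be any sequence of subspaces. For a word $s=s_i\dotsm s_j$, define
\begin{equation}\label{eq:ell}
\ell_s(U)=\min\sum_{p=i}^{j-1}d(S_p,S_{p+1}),
\end{equation}
where the minimum is over subspaces with $S_p\subseteq U_p$ if $s_p=1$, and $S_p\supseteq U_p$ if $s_p=0$. Since Grassmannians are proper, $\ell_s(U)\le\beta$ is a closed condition on $U$.

For binary strings $\epsilon$, define recursively
\[
U_p[\varnothing]=V,\qquad U_p[1\epsilon]=U_p\cap U_{p+1}[\epsilon],\qquad U_p[0\epsilon]=U_p+U_{p+1}[\epsilon].
\]
Appending zeros to $\epsilon$ has no effect. For strings of a given length, $U_p[\epsilon]$ decreases as $\epsilon$ increases lexicographically.

\begin{lemma}\label{l:greedy}
\begin{enumerate}
\item[(a)] The minimum in \eqref{eq:ell} is attained at $S_p=U_p[s_p\dotsm s_j]$.
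\item[(b)] If $s=s_j\dotsm s_l$ has $s_j=0$ and $s_l=1$, then $d(U_j,U_l)\le\ell_s(U)$.
\item[(c)] Let $j\le h<l$. Suppose that $U_p$ is comparable under inclusion with $U_j$ for $j<p\le h$, and with $U_l$ for $h<p<l$. Then equality holds in \textup{(b)} for some such word.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put $S_{j+1}=V$. Let $S^*$ be $U_p\cap S_{p+1}$ if $s_p=1$, and $U_p+S_{p+1}$ if $s_p=0$. Then
\[
d(S_p,S_{p+1})=d(S_p,S^*)+d(S^*,S_{p+1}),
\]
so replacing $S_p$ by $S^*$ does not increase the sum. Do this from right to left. Part (b) is the triangle inequality. For (c), take $S_p=U_j$ for $p\le h$ and $S_p=U_l$ for $p>h$, and choose the letters to match.
\end{proof}

Now let $M$ be a module. Define $\ell_s(M)$ to be the dimension of the space of tuples of linear forms $\phi_p\colon L_p/tL_p\to\C$, for $i-1\le p\le j$, such that $\phi_{i-1}=\phi_j=0$ and
\begin{equation}\label{eq:phi}
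(\phi_px,\ \phi_{p-1}y)=\begin{cases}(\phi_{p-1},\,0)&\text{if }s_p=0,\\(0,\,\phi_p)&\text{if }s_p=1.\end{cases}
\end{equation}
This is upper semicontinuous in $M$, and we write $\ell_s(Z)$ for its generic value on $Z$.

The reduction $\overline M=M/tM$ is a module for a string algebra, with relations $xy=yx=0$ and $x^n=y^n=0$. The ranks of $x$ and $y$ on $\overline M$ add up to its dimension, which excludes string summands. So $\overline M$ is a sum of band modules \cite{BR}.

Thus there is a multiset of $r$ periodic sequences $a\colon\Z\to\{0,1\}$, the \emph{strands} of $M$, indexing bases of all the $L_p/tL_p$ as follows. At step $p$, the $a$-th basis vectors are identified by $x$ if $a_p=0$ and by $y$ if $a_p=1$, and the other map is zero on them. The shift by $n$ permutes the strands, and changes the bases only by mixing equal strands. Let $W=W(M)$ be the sequence of coordinate subspaces $W_p=\Span\{e_a:a_p=1\}$ of $V$.

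\begin{lemma}\label{l:strands}
We have $\ell_s(M)=\ell_s(W)$.
\end{lemma}

\begin{proof}
Solving \eqref{eq:phi} one strand at a time, $\ell_s(M)$ counts the triples $(a,p,q)$ with $i\le p<q\le j$ such that $a_p>s_p$ and $a_q<s_q$, while $a$ and $s$ agree strictly between $p$ and $q$. The space $W_p[\epsilon]$ is spanned by the strands which, read from position $p$, are lexicographically at least $\epsilon$. So the sum in Lemma~\ref{l:greedy}(a) counts the same triples.
\end{proof}

\section{Short words}\label{sec:short}

We study short words by removing one letter at a time. Deleting a final $0$ does not change $\ell_s$, so let $s=s_i\dotsm s_l$ be short, with $l>i$ and $s_l=1$. Put $s'=s_i\dotsm s_{l-2}1$. Given a second weight $\lambda'$, differing from $\lambda$ only at $l-1$ and $l$, set
\[
(\partial,\delta)=\begin{cases}(\partial_{l-1,l},\ 0)&\text{if }s_{l-1}=1,\\(\partial_{l,l-1},\ \lambda_l-\lambda'_{l-1})&\text{if }s_{l-1}=0.\end{cases}
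\]

\begin{lemma}\label{l:elim}
\begin{enumerate}
\item[(a)] If $M'$ is a modification of $M$ at $l-1$, of weight $\lambda'$, then $\ell_{s'}(M')\le\ell_s(M)+\delta$. Equality holds if $s_{l-1}=1$ and $L'_{l-1}=L^-_{l-1}$, or if $s_{l-1}=0$ and $L'_{l-1}=L^+_{l-1}$.
\item[(b)] For $a\ge0$, the tensor $\partial^au$ is a linear combination of boundary conditions $u'$ with $\ell_{s'}(U')\le\ell_s(U)+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the subscript $l-1$ from $L'$ and $L^\pm$. For $L\subseteq L_{l-2}$, let $h(L)$ be the dimension of the space of tuples $(\phi_{i-1},\dotsc,\phi_{l-2})$ satisfying \eqref{eq:phi}, with $\phi_{i-1}=0$ and $\phi_{l-2}(L)=0$. Since $s$ is short, the modification does not change this function. We have $\ell_{s'}(M')=h(tL')$.

The condition at step $l$ says that $\phi_{l-1}$ vanishes on $tL_l$. If $s_{l-1}=1$, then $\phi_{l-1}=\phi_{l-2}y$, so $\ell_s(M)=h(tL^-)\ge h(tL')$.

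If $s_{l-1}=0$, then $\phi_{l-1}$ extends $\phi_{l-2}$. Such an extension exists precisely when $\phi_{l-2}$ vanishes on $L_{l-2}\cap tL_l=tL^+$. Hence
\[
\ell_s(M)=h(tL^+)+\dim L_{l-1}/L^-,\qquad h(tL')\le h(tL^+)+\dim L^+/L'.
\]
The kernel and cokernel of $t$ on $L_l/L_{l-2}$ have the same dimension, which gives $\dim L^+/L'=\dim L_{l-1}/L^-+\delta$. This proves (a).

For (b), work in a basis adapted to $U_{l-1}$ and $U_l$. Each term $u'$ has
\[
U_{l-1}\cap U_l\subseteq U'_{l-1}\subseteq U_{l-1}+U_l,
\]
and agrees with $u$ at $i,\dotsc,l-2$. Take the $S_p$ from Lemma~\ref{l:greedy}(a), omit $S_l$, and replace $S_{l-1}$ by $U'_{l-1}$. If $s_{l-1}=1$, then $S_{l-1}$ has grown, so the sum does not increase. If $s_{l-1}=0$, then we have removed the term $\dim S_{l-1}-\lambda_l$, and increased the previous term by at most $\dim S_{l-1}-\lambda'_{l-1}$.
\end{proof}

Let $\G_{s,\beta}\subseteq\C[\Gr]_\lambda$ be the span of the $\Psi_Z$ with $\ell_s(Z)\le\beta$.

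\begin{proposition}\label{p:short}
\begin{enumerate}
\item[(a)] For $s$ as above, $v\in\G_{s,\beta}$ if and only if $\partial^av\in\G_{s',\beta+\delta}$ for all $a\ge0$.
\item[(b)] For every short word, $\Psi_M\in\G_{s,\ell_s(M)}$ and $\Delta_u\in\G_{s,\ell_s(U)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (b) holds for words with one letter, by Lemma~\ref{l:tri}. Assume it for $s'$. By Proposition~\ref{p:rec} and Lemma~\ref{l:elim}, both $\Psi_M$ and $\Delta_u$ satisfy the condition in (a), with $\beta=\ell_s(M)$ and $\beta=\ell_s(U)$ respectively. It therefore remains to show that this condition implies $v\in\G_{s,\beta}$.

Expand $v$ in the basis $\Psi_Z$. After subtracting an element of $\G_{s,\beta}$, we may assume that all its terms have $\ell_s(Z)>\beta$. Suppose that $v\ne0$. For a module $M$, let $M'$ be the modification giving equality in Lemma~\ref{l:elim}(a). Let $a(M)$ be the colength between the old and new lattices, and let $a$ be the largest generic value of $a(M)$ among the terms of $v$.

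The map $M\mapsto M'$ makes the locus $a(M)=a$ a Grassmann bundle over the open locus $a(M')=0$. It therefore induces an injection $Z\mapsto Z'$ on the components with generic value $a$, taking generic points to generic points. For these components, $\partial^a\Psi_Z=\pm a!\,\Psi_{Z'}$ and $\ell_{s'}(Z')>\beta+\delta$. The other terms of $v$ are killed by $\partial^a$. Hence $\partial^av\notin\G_{s',\beta+\delta}$, a contradiction.
\end{proof}

\begin{lemma}\label{l:root}
Let $s=s_j\dotsm s_l$ be short, with $s_j=0$ and $s_l=1$. If $\ell_s(M)\le\beta$, then $\partial_{jl}^{\beta+1}\Psi_M=0$.
\end{lemma}

\begin{proof}
If $l=j+1$, then $\ell_s(M)=\dim L_j/L_j^-$, and we apply Proposition~\ref{p:rec}. Otherwise, transpose the columns $l-1$ and $l$. Up to signs, this is a product of elementary operations on these two columns. It thus turns $\Psi_M$ into a combination of characters of modifications $M'$ at $l-1$, with $\lambda'_{l-1}=\lambda_l$. These have $\ell_{s'}(M')\le\beta$, and so are killed by $\partial_{j,l-1}^{\beta+1}$ by induction. Now transpose back.
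\end{proof}

\section{Refinement}\label{sec:ref}

To finish the proof of Theorem~\ref{t:A}, we must produce enough boundary conditions. We do this by passing to a larger Grassmannian, in which the subspaces $U_i[\epsilon]$ have steps of their own.

Fix $m\ge1$ and $N\ge2^m$. Make a list of $N$ strings of length $m$, containing each non-zero string once, and $10\dotsm0$ a further $N-2^m+1$ times. The \emph{refinement} $U^\sharp$ of a sequence $U$ replaces $U_i$ by the subspaces $U_i[\epsilon]$, for $\epsilon$ in the list. These $N$ steps form the $i$-th \emph{side}, and their subspaces are nested. For $m=1$, each $U_i$ is simply repeated $N$ times, and we write $U^{[N]}$.

We have $\dim U_i[0\epsilon]+\dim U_i[1\epsilon]=\lambda_i+\dim U_{i+1}[\epsilon]$. By induction on $m$, refinement therefore multiplies the total dimension over a period by $N$.

\begin{lemma}\label{l:sharp}
For any module $M$, there is a $C_{Nk,Nn}$-module $M^\sharp$ with $W(M^\sharp)=W(M)^\sharp$ and $\tau^\sharp_{Ni}=N\tau_i+O(1)$. The error is bounded independently of $N$, and is zero if $m=1$.
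\end{lemma}

\begin{proof}
For each step $i$, choose a basis $(v_a)$ of $L_{i-1}$ such that $(t^{-a_i}v_a)$ is a basis of $L_i$, both lifting the bases indexed by strands. To do so, lift in $L_{i-1}$ when $a_i=0$ and in $L_i$ when $a_i=1$. Put $t=z^N$ and
\[
\nu_i(a)=\sum_{q=1}^{m-1}(2^{m-q}-1)\,a_{i+q},\qquad\text{so that}\quad 0\le\nu_i(a)<N.
\]
The refinement $a^\sharp$ of the strand $a$ has
\[
(N-2^m+1)a_i+\sum_{q=0}^{m-1}2^{m-1-q}a_{i+q}=Na_i+\nu_i(a)-\nu_{i-1}(a)
\]
ones on side $i$. Start this side at the $\C[[z]]$-lattice spanned by the $z^{-\nu_{i-1}(a)}v_a$, and divide the $a$-th generator by $z$ at each step where $a^\sharp$ is $1$.

The two bases of $L_i$, from steps $i$ and $i+1$, agree modulo $z^N$. Hence side $i$ ends at the lattice where side $i+1$ begins, and the two rescaled bases agree modulo $z$. Equal strands are treated equally, so the construction can be made periodic. The estimate holds because $\nu_i$ is independent of $N$.
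\end{proof}

For $m=1$ we write $M^{[N]}$. Its tableau repeats each $J_i(M)$ exactly $N$ times, since $N$ indicator vectors with sum $N1_{J_i}$ must all equal $1_{J_i}$.

\begin{proposition}\label{p:nonvan}
Let $f\in R_\lambda$ have $\lead f=J(M)$, and let $m\ge1$. Then there is a boundary condition $u$ with $f(u)\ne0$ and $\ell_s(U)\le\ell_s(M)$ for all words with at most $m$ letters.
\end{proposition}

\begin{proof}
Take $N$ large, and write $J=J(M)$, $J^\sharp=J(M^\sharp)$ and $W^\sharp=W(M^\sharp)$. By Lemma~\ref{l:sharp}, all but boundedly many entries of $J^\sharp$ on side $i$ equal $J_i$. So we may mark a step in the middle third of side $i$ which has entry $J_i$ and is indexed by $10\dotsm0$.

Deleting the marked entries from $J^\sharp$ leaves a tableau. Indeed, between the $i$-th marked step and the next, the partial sums become $\tau^\sharp_p-\tau_i$. Here $\tau_p^\sharp$ is a partition of the form $c\tau_i+c'\tau_{i\pm1}+O(1)$, with $c\ge N/3$ and $c'\ge0$. Wherever $\tau_i$ has a descent, $\tau_p^\sharp$ thus has a larger one. By Lemma~\ref{l:lead}, there is an invariant $g$ in the unmarked steps such that $h=fg$ has $\lead h=J^\sharp$.

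Call two steps $j<l$ \emph{near} if they lie on the same side or on consecutive sides, and put $d_{jl}=d(W^\sharp_j,W^\sharp_l)$. We claim that there is a boundary condition $u'$ with
\begin{equation}\label{eq:near}
h(u')\ne0\qquad\text{and}\qquad d(U'_j,U'_l)\le d_{jl}\quad\text{for all near }j<l.
\end{equation}
In a basis adapted to $U'_j$ and $U'_l$, one sees that the inequality is equivalent to the linear equations $\partial_{jl}^{d_{jl}+1}u'=0$. Let $\mathfrak a$ be the ideal generated by all these equations, in the coordinate ring of the cone of decomposable tensors. If the claim fails, then $h^K\in\mathfrak a$ for all large $K$.

Let $\psi\in(\T_{\lambda^\sharp})^{\otimes K}$ be the invariant tensor corresponding to the character of $(M^\sharp)^{[K]}$. By Lemmas~\ref{l:greedy}(c), \ref{l:strands} and \ref{l:root}, it is killed by $\partial_{j'l'}^{d_{jl}+1}$ for any copies $j'$ and $l'$ of near steps $j<l$. It is also killed by $\partial_{j'j''}$ for consecutive copies $j'$ and $j''$ of the same step.

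By skew Howe duality, the second property puts $\psi$ in the tensor product of the $K$-th Cartan powers of the $\bigwedge^{\lambda_j^\sharp}V$, which is spanned by the tensors $(u')^{\otimes K}$. Thus $\psi$ defines a linear form on the degree $K$ part of the coordinate ring. By the first property, this form vanishes on $\mathfrak a$. However, $\lead(h^{\otimes K})$ is the tableau of $(M^\sharp)^{[K]}$, so the form does not vanish on $h^K$, by Lemma~\ref{l:lead}. This proves the claim.

Let $u$ consist of the marked steps of $u'$, so that $f(u)\neq0$. Since $U'$ and $W^\sharp$ have the same dimensions, \eqref{eq:near} shows that every inclusion between the subspaces on a side of $W^\sharp$ also holds in $U'$. Let $s=s_i\dotsm s_j$ have at most $m$ letters; we may assume that $s_j=1$. Let $S_p$ be the subspace of $U'$ on side $p$ indexed by $s_p\dotsm s_j0\dotsm0$. These subspaces are allowed in \eqref{eq:ell}, and so
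\[
\ell_s(U)\le\sum_pd(S_p,S_{p+1})\le\sum_pd\bigl(W_p[s_p\dotsm s_j],W_{p+1}[s_{p+1}\dotsm s_j]\bigr)=\ell_s(M).\qedhere
\]
\end{proof}

\begin{corollary}\label{c:dim}
Impose bounds $\ell_s\le\beta_s$ for any set of words. Then the span of the $\Delta_u$ satisfying them has dimension at least the number of components satisfying them.
\end{corollary}

\begin{proof}
The bounds define a closed set of boundary conditions, so finitely many of them suffice. By Proposition~\ref{p:nonvan}, the annihilator of the span contains no $f$ for which $\lead f$ is the tableau of a component satisfying the bounds. The dimension of the annihilator is the number of values of $\lead$ on it, and Lemma~\ref{l:lead} gives the result.
\end{proof}

\begin{theorem}\label{t:main}
Impose bounds $\ell_s\le\beta_s$ for short words. Then the $\Psi_M$ satisfying them and the $\Delta_u$ satisfying them span the same subspace of $\C[\Gr]_\lambda$. A basis is given by the $\Psi_Z$ for the components satisfying the bounds.
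\end{theorem}

\begin{proof}
These $\Psi_Z$ form a basis of $\bigcap_s\G_{s,\beta_s}$. By Proposition~\ref{p:short}(b), this intersection contains both spans. It clearly equals the first, and it equals the second by Corollary~\ref{c:dim}.
\end{proof}

\section{The Marsh--Scott formula}\label{sec:MS}

Let $D$ be a connected Postnikov diagram of type $(k,n)$, standardised so that its boundary nodes are white. We follow the notation of \cite{CKP}. Thus $A$ is the dimer algebra, $B=eAe$ is the boundary algebra, $T=eA$, and the $\alpha_i$ are the boundary arrows. Restriction embeds $\CM(B)$ fully in $\CM(C)$ \cite[Prop.~3.6]{CKP}. The Marsh--Scott formula is
\[
\MS^\circ(I)=x^{-\wt(D)}\sum_{\partial\mu=I}x^{\wt^\circ(\mu)},
\]
where $\wt^\circ(\mu)\in\mathrm K_0(\operatorname{proj}A)$ is linear in the matching $\mu$. For a boundary condition $u$, define
\[
\MS^\circ(u)=x^{-r\wt(D)}\sum_{\mu_1,\dotsc,\mu_r}\varepsilon(J)\prod_i\det(u_i)_{J_i}\;x^{\wt^\circ(\mu_1+\dots+\mu_r)} .
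\]
Here $J_i=\{a:i\in\partial\mu_a\}$, and the sum is over tuples of perfect matchings with $|J_i|=\lambda_i$. By \eqref{eq:expand}, this is the image of $\Delta_u$ under $\varphi_I\mapsto\MS^\circ(I)$.

By \cite[Thm.~2]{Spe}, there is a Kasteleyn matrix $(\mathsf K\mid\kappa_1\dotsm\kappa_n)$ whose minors $\det(\mathsf K\mid\kappa_I)$ are the sums $\sum_{\partial\mu=I}x^{\wt^\circ(\mu)}$. Its rows are indexed by the white nodes, and its columns by the black nodes and half-edges. Row reduction to the form $\left(\begin{smallmatrix}1&*\\0&X\end{smallmatrix}\right)$ shows that
\[
\MS^\circ(u)=\pm x^{-r\wt(D)}\det\bigl(\mathsf K\otimes1_r\mid\kappa_1\otimes u_1\mid\dotsb\mid\kappa_n\otimes u_n\bigr).
\]

For $M\in\CM(B)$, lifting bases of the cokernels of the $\alpha_i$ gives a surjection $\bigoplus_i(Be_{h\alpha_i})^{\lambda_i}\to M$. Let $\Omega^\circ M$ be its kernel. For $r=1$, this is the syzygy in \eqref{eq:CKP}.

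\begin{proposition}\label{p:subst}
The substitution $\varphi_I\mapsto\MS^\circ(I)$ sends $\Psi_M$ to $\Phi_T(\Omega^\circ M)$ if $M\in\CM(B)$, and to zero otherwise.
\end{proposition}

\begin{proof}
We first note that \eqref{eq:fill} holds for $D$. By adding bridges between adjacent half-edges, the bipartite graph of $D$ can be enlarged to that of a uniform diagram \cite[\S7]{Lam1}. Apply \eqref{eq:fill} to this diagram, and set the weights of the bridges to zero. The remaining matchings are those of $D$. The remaining fillings are those in which the arrows dual to the bridges are invertible, and these are the fillings for $D$.

A filling for $D$ is an $A$-module, so fillings exist only if $M\in\CM(B)$. In that case they are the submodules $N\le\Hom_B(T,M)$ with $eN=M$. Write $P_j=Ae_j$. By \cite[Prop.~10.2]{CKP},
\[
\Phi_T(\Omega^\circ M)=x^{\sum_i\lambda_i[P_{h\alpha_i}]}\sum_Nx^{-[N]},
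\]
where families are counted by their Euler characteristics. Moreover,
\[
[N]=\operatorname{rk}(N)\wt(D)+\sum_i\mu_N(\alpha_i)[P_{h\alpha_i}]-\wt^\circ(\mu_N).
\]
Indeed, this holds for the $P_j$ by \cite[Cor.~4.6, Prop.~6.11]{CKP}, both sides are additive on exact sequences in $\CM(A)$, and $A$ has finite global dimension. As $\mu_N(\alpha_i)=\lambda_i$, the result follows from \eqref{eq:fill}.
\end{proof}

\begin{theorem}\label{t:MS}
Impose bounds $\ell_s\le\beta_s$ for short words. Among the modules $M\in\CM(B)$ and the boundary conditions $u$ of weight $\lambda$ which satisfy them,
\[
\Span\{\Phi_T(\Omega^\circ M)\}=\Span\{\MS^\circ(u)\}.
\]
\end{theorem}

\begin{proof}
Apply the substitution of Proposition~\ref{p:subst} to Theorem~\ref{t:main}.
\end{proof}

\section{Characteristic cycles}\label{sec:CC}

For long words we use a basis which behaves well under products of invariants. Its relation to cluster characters is the subject of a conjecture of Lusztig \cite{Lus1}, and we need only the graded case. The weight one argument below is that of Jiang--Thomas \cite{JT}. Proposition~\ref{p:fusion} is analogous to results on Mirkovi\'c--Vilonen cycles in \cite{BKK,FK}.

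The characteristic cycle map $\CC$ is an isomorphism from $P$-invariant constructible functions on $\mathcal F_\lambda$ to top-dimensional cycles on $\Lambda_\lambda$. It is compatible with proper push-forward and smooth pull-back \cite[Ch.~IX]{KS}. We normalise it so that $\CC(1_Y)=(-1)^{\dim Y}[T_Y^*\mathcal F_\lambda]$ for $Y$ smooth and closed. Let $n_Z(f)$ be the coefficient of $Z$ in $\CC(f)$, and $1_\alpha$ the indicator function of an orbit. Put
\[
f_X=\sum_\alpha X^\alpha1_\alpha,\qquad\Theta_Z(X)=n_Z(f_X).
\]

For $1\le j<n$, the function $f_X(F)$ satisfies the formulae of Proposition~\ref{p:rec}, with the integrals taken over all flags $F'$ obtained from $F$ by shrinking or enlarging $F_j$. To see this, choose a basis adapted to $E$ and $F$, and count the torus-fixed flags $F'$. The pairs $(F,F')$ form one $\mathrm{GL}(H)$-orbit. Up to a sign, its conormal bundle consists of the triples $(F,F',\xi)$ with $\xi$ cotangent at both flags.

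\begin{lemma}\label{l:theta}
\begin{enumerate}
\item[(a)] Let $M\in Z$ and $1\le j<n$. Then $\partial_{j,j+1}\Theta_Z$ and $\partial_{j+1,j}\Theta_Z$ are combinations of the $\Theta_{Z'}$ for which $Z'$ contains a modification of $M$ at $j$.
\item[(b)] The $\Theta_Z$ form a basis of $\C[\Gr]_\lambda$.
\item[(c)] If $M$ is graded, then $\Psi_M$ is a combination of the $\Theta_Z$ with $M\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathsf E$ be the operator integrating over the flags $F'$. If the support of $\CC(f)$ contains no modification of $M$ at $j$, then that of $\CC(\mathsf Ef)$ does not contain $M$. So $n_Z\circ\mathsf E$ is a combination of the stated $n_{Z'}$, proving (a).

By (a), the $\Theta_Z$ of all weights span a $\mathfrak{gl}_n$-submodule of the polynomials of degree $r$ in each row of $X$, that is, of $(\operatorname{Sym}^r\C^n)^{\otimes k}$. All its weights have entries at most $r$. The only constituent with this property is the degree $r$ part of $\C[\Gr]$, which occurs once. The $\Theta_Z$ are independent because $\CC$ is an isomorphism, so (b) follows.

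For (c), let $(F,\xi)$ represent $M$. The grading gives a one-parameter subgroup $\gamma$ of $P$ which fixes $F$ and scales $\xi$ with weight one. It acts linearly on a standard affine chart centred at $F$. Let $g$ be the linear function on this chart with differential $\xi$. Define $\mathsf m(f)$ to be $f(F)$ minus the Euler integral of $f$ over the Milnor fibre of $g$ at $F$. This vanishes whenever $(F,\xi)$ is not in the support of $\CC(f)$ \cite{Sch}, so $\mathsf m$ is a combination of the $n_Z$ with $M\in Z$. It thus suffices to show that $\Psi_M(X)=\mathsf m(f_X)$.

We may assume that $X$ is obtained from $X^0=(0\mid1_k)$ by elementary operations on adjacent columns, since such matrices are dense. The function $f_{X^0}$ is the indicator of the flag $F^0=(0,\dotsc,0,E_1,\dotsc,E_k)$. Likewise, $\Psi_{M'}(X^0)$ is $1$ for the module with this flag, and $0$ for other modules of rank $r$.

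Compare the coefficients of a monomial in the parameters of the operations. In $f_X$ we obtain $\pi_*1_Y$, where $Y$ is the variety of sequences of flags $F^0,\dotsc,F^q$, each obtained from the last by shrinking or enlarging one subspace by a prescribed amount, and $\pi$ takes the final flag. This $Y$ is an iterated Grassmann bundle. In $\Psi_M$ we obtain $\chi(Y_\xi)$, where $Y_\xi\subseteq\pi^{-1}(F)$ is the locus on which $\xi$ is cotangent at every $F^h$. By the description of the conormal bundles, applied once for each $h$, this is the set of critical points of $g\pi$ in $\pi^{-1}(F)$.

Since $\pi$ is proper, $\mathsf m(\pi_*1_Y)$ is the Euler integral over $y\in\pi^{-1}(F)$ of $1-\chi_y$, where $\chi_y$ is the Euler characteristic of the Milnor fibre of $g\pi$ at $y$. We may restrict to the fixed points of $\gamma$. At such a point $g\pi$ has weight $\pm1$, so its monodromy is trivial. If the point is critical, then the Lefschetz number of the monodromy is zero by A'Campo's theorem \cite{AC}, so $\chi_y=0$. Otherwise $\chi_y=1$. The integral is therefore $\chi(Y_\xi^\gamma)=\chi(Y_\xi)$.
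\end{proof}

Let $(b_Z)$ be the basis of $R_\lambda$ dual to $(\Theta_Z)$, so that $\Delta_u=\sum_Zb_Z(u)\Theta_Z$. The linear map $\kappa\colon[Z]\mapsto b_Z$ then sends the restriction of $\CC(1_\alpha)$ to $\Lambda_\lambda^\circ$ to the coefficient $\Delta^\alpha$ of $X^\alpha$ in \eqref{eq:Delta}.

\begin{proposition}\label{p:fusion}
\begin{enumerate}
\item[(a)] Let $\lambda$ be a shuffle of $\lambda'$ and $\lambda''$, and suppose that $b_Z$ occurs in $b_{Z'}b_{Z''}$. If the letters of $\tilde s$ at the steps of $\lambda'$ spell $s$, then $\ell_s(Z')\le\ell_{\tilde s}(Z)$.
\item[(b)] Rotating the columns permutes the $\Theta_Z$, up to sign, according to the rotation of modules. Hence Lemma~\ref{l:theta}\textup{(a)} holds for all $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $H=H'\oplus H''$, where $H'=E_{k'}$ and $k=k'+k''$. Consider the family $\bL$ of triples $(c,F,\xi)$, where $c\in\C$ and $\xi$ preserves both $E$ and $F$, subject to the following conditions. On the first $k'$ quotients of $E$, and on the quotients of $F$ belonging to $\lambda'$, the map $\xi$ acts by $0$. On all other quotients of $E$ and $F$, it acts by $c$.

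The fibre over $0$ is $\Lambda_\lambda$. Decomposing $H$ into generalised eigenspaces identifies each other fibre with $\Hom(H'',H')\times\Lambda_{\lambda'}\times\Lambda_{\lambda''}$. For cycles $\zeta'$ and $\zeta''$, let $\zeta'*\zeta''$ be the specialisation of $\Hom(H'',H')\times\zeta'\times\zeta''$ to $c=0$. The condition that $H$ is generated by $r$ elements over $\C[\xi]$ is open, so $*$ restricts to the open sets $\Lambda^\circ$.

Suppose first that all the flags $F$ are complete. We claim that
\begin{equation}\label{eq:mult}
\kappa(\zeta'*\zeta'')=\kappa(\zeta')\,\kappa(\zeta'').
\end{equation}
Choose a Borel subgroup of $P$, with Lie algebra $\mathfrak b$. For $w\in S_{kr}$, let $\bL_w$ be the closure of the set of pairs $(F,\xi)$ with $F$ in the Schubert cell of $w$, and $\xi\in\mathfrak b$ preserving $F$. It maps to $\C^{kr}$ by the diagonal entries of $\xi$, and the fibres have dimension at most $\dim\mathcal F_\lambda$. So specialisation to any point gives a cycle. We use the formula
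\[
\CC(1_w)=\sgn(w)\,[\bL_w]_0
\]
of Kashiwara--Tanisaki and Ginzburg \cite{KT,Gin}. (It is the open embedding theorem \cite[Thm.~3.2]{Gin}, applied to an extremal weight section vanishing on the boundary of the cell.)

Let $w=(w'\times w'')v$, where $v$ is the permutation defined by the shuffle. Over the open set where the first $k'r$ diagonal entries differ from the others, $\bL_w$ is $\Hom(H'',H')\times\bL_{w'}\times\bL_{w''}$. Specialise first to the line $(0,\dotsc,0,c,\dotsc,c)$, and then to $0$. Functoriality of Gysin maps \cite[Ch.~6]{Ful} gives $[\bL_w]_0=[\bL_{w'}]_0*[\bL_{w''}]_0$, where $*$ is defined in the same way using the Borel subgroups. Summing over the cells in a $P$-orbit, we find that
\[
\CC(1_\alpha)=\sgn(v)\,\CC(1_{\alpha'})*\CC(1_{\alpha''}),
\]
where $\alpha$ is the shuffled block sum of $\alpha'$ and $\alpha''$. We also have $\Delta^\alpha=\sgn(v)\Delta^{\alpha'}\Delta^{\alpha''}$, so \eqref{eq:mult} follows.

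For general $\lambda$, let $\hat Z$ be the component consisting of all complete refinements of the flags in $Z$. Regard $R_\lambda$ as a subspace of $R_{(1,\dotsc,1)}$, by separating the columns of the $u_i$. Under the projection from complete flags, $1_\alpha$ pulls back to $\sum1_{\hat\alpha}$, and correspondingly $\Delta^\alpha=\sum\Delta^{\hat\alpha}$. Hence $b_Z=\pm b_{\hat Z}$, with a sign independent of $Z$. In particular, \eqref{eq:mult} shows that, in the situation of (a), $Z$ lies in the limit of $\Hom(H'',H')\times Z'\times Z''$.

Put $p_c=t^{k'}(t-c)^{k''}$. On the open set considered above, $H$ is free of rank $r$ over $\C[t]/(p_c)$, with $t$ acting as $\xi$, and $E$ is determined by $\xi$. After a local choice of basis, $F$ becomes a chain of $\C[t]$-lattices $L_i$, extended periodically by $L_{i-n}=p_cL_i$. Let $x$ be the inclusion at step $i$, and let $y$ be multiplication by $t-c_i$, where $c_i\in\{0,c\}$ is the eigenvalue at this step.

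On the spaces $L_i/tL_i$ we have $xy=-c_i$. Replace the right-hand sides of \eqref{eq:phi} by $(\phi_{p-1},-c_p\phi_p)$ and $(-c_p\phi_{p-1},\phi_p)$, and solve these equations for the word $\tilde s$. At $c=0$, the solution space has dimension $\ell_{\tilde s}(M)$. For $c\neq0$, the steps of $\lambda''$ are invertible and can be contracted, so the dimension is $\ell_s(M')$, where $M'$ is the module at $t=0$. Semicontinuity now gives (a).

For (b), we may assume that the flags are complete. Consider the moduli stack of periodic chains as above, over the completion of the affine line along $p_c=0$. Trivialising any one lattice gives the variety of flags of submodules of $(\C[t]/(p_c))^r$. This variety and our open subset of $\bL$ agree up to torsors for smooth groups with connected fibres. Such changes preserve components and multiplicities, so $*$ does not depend on the base vertex.

Rotation by one step therefore takes $\zeta'*\zeta''$ to the product in which the factor containing that step is rotated. By \eqref{eq:mult}, such products span all cycles when $k>1$. For $k=1$ there is one component, with $b_Z=\pm\det$. By induction on $k$, the map $\kappa$ commutes with rotation up to the sign $(-1)^{r-1}$.
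\end{proof}

\section{Graded and rigid modules}\label{sec:graded}

\begin{proposition}\label{p:long}
If $b_Z(u)\ne0$, then $\ell_s(Z)\le\ell_s(U)$ for every word $s$.
\end{proposition}

\begin{proof}
Suppose first that $s$ is short. Induction on its length shows that $\Theta_Z\in\G_{s,\ell_s(M)}$ for all $M\in Z$, using Lemma~\ref{l:theta}(a), Proposition~\ref{p:fusion}(b), Lemma~\ref{l:elim}(a) and Proposition~\ref{p:short}(a). Comparing dimensions, $\G_{s,\beta}$ is spanned by the $\Theta_Z$ with $\ell_s(Z)\le\beta$. As $\Delta_u\in\G_{s,\ell_s(U)}$, the statement follows.

Now let $s=s_i\dotsm s_j$ be any word, with $m$ letters; we may assume that $s_j=1$. We use King's criterion \cite{King}: some power $u^{\otimes K}$ is non-zero on an invariant if and only if $U$ is \emph{semistable}, that is,
\[
\sum_{p=1}^n\dim(U_p\cap S)\le k\dim S\qquad\text{for all }S\subseteq V.
\]
Our $U$ is semistable. We may replace it by the direct sum of its stable factors, since this degeneration keeps $b_Z$ non-zero and does not increase $\ell_s$.

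For large $N$, the refinement $U^\sharp$ is semistable, with $Nk$ in place of $k$. Indeed, on each stable summand, equality holds for the whole space. For proper non-zero subspaces the original inequality is strict, and all but boundedly many steps of $U^\sharp$ are copies of the $U_p$. Choose $K$ and an invariant $g$ which is non-zero on $(U^\sharp)^{[K]}$.

Form $u'$ by adding one more copy of $u_p$, indexed by $10\dotsm0$, to each side of $(U^\sharp)^{[K]}$. Then $b_Zg$ is non-zero on $u'$. So some $b_{Z'}$ occurring in this product has $b_{Z'}(u')\ne0$. Let $M'$ be generic in $Z'$, and put $W'=W(M')$. By Lemma~\ref{l:greedy}(b,c) and the case of short words,
\begin{equation}\label{eq:dom}
d(W'_h,W'_l)\le d(U'_h,U'_l)
\end{equation}
whenever $h<l$ lie on the same side or on consecutive sides. In particular, the inclusions on each side of $U'$ also hold in $W'$.

Put $\epsilon_p=s_p\dotsm s_j0\dotsm0$. Define a word $\tilde s$ on the sides $i,\dotsc,j$, whose letter at a step of side $p$ indexed by $\epsilon$ is $1$ precisely when $\epsilon\le\epsilon_p$. Its letters at the added steps spell $s$. Let $S_p$ be the subspace of $W'$ on side $p$ indexed by $\epsilon_p$. For the word $\tilde s$, we may use $S_p$ in \eqref{eq:ell} at every step of side $p$. Hence Proposition~\ref{p:fusion}(a), \eqref{eq:dom} and Lemma~\ref{l:greedy}(a) give
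\[
\ell_s(Z)\le\ell_{\tilde s}(M')\le\sum_pd(S_p,S_{p+1})\le\sum_pd\bigl(U_p[\epsilon_p],U_{p+1}[\epsilon_{p+1}]\bigr)=\ell_s(U).\qedhere
\]
\end{proof}

\begin{theorem}\label{t:graded}
Impose bounds $\ell_s\le\beta_s$ for any set of words. Then the span of the $\Delta_u$ satisfying them has a basis consisting of the $\Theta_Z$ satisfying them. It contains $\Psi_M$ for every graded module $M$ satisfying the bounds.
\end{theorem}

\begin{proof}
Proposition~\ref{p:long} gives one inclusion, and Corollary~\ref{c:dim} gives equality. The last statement follows from Lemma~\ref{l:theta}(c), since $\ell_s(Z)\le\ell_s(M)$ whenever $M\in Z$.
\end{proof}

The substitution of Proposition~\ref{p:subst} turns this into a statement about $\Phi_T(\Omega^\circ M)$ and $\MS^\circ(u)$, and the same applies to the next result.

\begin{corollary}\label{c:rigid}
If $M$ is rigid, then $\Psi_M=\Delta_u$ for some $u$. If $M$ is also indecomposable, then $\Delta_u$ is a multiple of $\Psi_M$ for every $u$ with $\ell_s(U)\le\ell_s(M)$ for all $s$.
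\end{corollary}

\begin{proof}
Up to sign, $\Delta_u$ is multiplicative on direct sums, so we may assume that $M$ is indecomposable. It is then graded \cite[Lemma~6.2]{JKS1}. By Theorem~\ref{t:graded}, it suffices to show that any module $M'$ of the same weight, with $\ell_s(M')\le\ell_s(M)$ for all $s$, is isomorphic to $M$. (A very general point of a component attains all the generic values $\ell_s(Z)$.)

The space $\Hom(M',M)/t$ has dimension $r^2$ and embeds in $\Hom(\overline{M'},\overline M)$. By Krause's description of maps between band modules \cite{Kra},
\[
\dim\Hom(\overline{M'},\overline M)=\iota(M',M)+h(M',M).
\]
Here $h$ is the dimension of the space of maps between the monodromies of common bands. The term $\iota$ is the number per period of the triples in the proof of Lemma~\ref{l:strands}, with $a$ a strand of $M'$ and $s$ a strand of $M$. Taking $s$ to be long segments of these strands gives $\iota(M',M)\le\iota(M,M)$.

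Since $M$ is rigid, $\End(\overline M)=\End(M)/t$, and this algebra is local. So $\overline M$ is one band, whose monodromy is a Jordan block, say of size $q$. Thus $r^2=\iota(M,M)+q$. Both $r^2$ and $\iota(M,M)$ are divisible by $q^2$, so $q=1$.

It follows that $h(M',M)\ge1$. As the band has rank $r$, this forces $\overline{M'}\cong\overline M$. Then $\Hom(\overline{M'},\overline M)$ has dimension $r^2$, so this isomorphism lifts to $M'\cong M$.
\end{proof}

\begin{example}\label{ex:48}
Let $(k,n)=(4,8)$, and take pairwise independent vectors $p_1,\dotsc,p_4\in\C^2$. Define a graded module $M$ by $L_{2j}=t^{-j}\cO^2$ and $L_{2j-1}=L_{2j-2}+t^{-j}\cO p_j$. Then
\[
\Psi_M=\varphi_{2367}\varphi_{1458}-\varphi_{1238}\varphi_{4567}-\varphi_{2345}\varphi_{1678}.
\]
Indeed, $M$ has no proper modifications at even vertices. So $\Psi_M$ is alternating in the column pairs $23$, $45$, $67$ and $81$, and is thus a combination of these three products. Proposition~\ref{p:rec} gives $\partial_{34}\partial_{78}\Psi_M=\varphi_{1468}\varphi_{2458}$. This identity and its rotation by two steps determine the coefficients, by the three-term Pl\"ucker relation.

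For a pairing $\pi$ of $\{1,\dotsc,8\}$, let $X_\pi$ be a matrix in which the two columns of the $h$-th pair both equal $e_h$. Then $\Delta_u(X_\pi)=\pm\prod_{ij\in\pi}\det(u_i,u_j)$. Consider the pairings
\[
24|35|68|17,\qquad 46|57|28|13,\qquad 24|68|57|13,\qquad 46|28|35|17 .
\]
For any $u$, the product of the first two values equals that of the last two, up to sign. The values of $\Psi_M$ are even, even, odd and odd, respectively. Hence $\Psi_M$ is not a single determinant $\Delta_u$, and the linear combinations in Theorems~\ref{t:main} and \ref{t:graded} cannot be avoided.
\end{example}

\end{document}
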